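# Aronszajn-free Kurepa trees exist unless ω₂ is inaccessible in L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be regular and uncountable. If $\kappa^+$ is not inaccessible in $L$, or if there is a $(\kappa,1)$-morass, then some $\kappa$-Kurepa tree has no $\kappa$-Aronszajn subtree. Hence "every Kurepa tree has an Aronszajn subtree" is equiconsistent with an inaccessible cardinal. This answers a question of Lamei Ramandi and Todorcevic and determines the consistency strength of a negative answer to Sikorski's problem. We also show that the tree cannot in general be found in $L$, and that the maximal subsets of $\omega_1$ proposed as a route to this result need not exist.

## 1. Introduction

Throughout, $\kappa$ is regular and uncountable. A *$\kappa$-tree* has height $\kappa$ and levels of size less than $\kappa$. Branches are always cofinal, and subtrees are downward closed. A $\kappa$-tree is *$\kappa$-Aronszajn* if it has no branch, *$\kappa$-Kurepa* if it has more than $\kappa$ branches, and *Aronszajn-free* if it has no $\kappa$-Aronszajn subtree. We omit $\kappa$ when $\kappa=\omega_1$.

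Aronszajn-free Kurepa trees are the combinatorial content of Sikorski's problem on generalized compactness. Juhász and Weiss [4] showed that one exists if and only if there is a Lindelöf $\omega_1$-metrizable space of size greater than $\aleph_1$. Schmerl [8] showed that there is an ordered field of size $\lambda$ with the Bolzano–Weierstrass property for $\kappa$-sequences if and only if there is an Aronszajn-free $\kappa$-tree with exactly $\lambda$ branches.

### Previous results

Solovay proved that there is a Kurepa tree unless $\omega_2$ is inaccessible in $L$, and Silver [10] showed that this is optimal. Jensen constructed an Aronszajn-free Kurepa tree in $L$ (see [1, 2]). Todorcevic [11] added one by countably closed forcing. Velleman [13] obtained such trees, with further properties, from morasses carrying additional structure.

In the other direction, Komjáth [5] used two inaccessibles to obtain a model in which Kurepa trees exist and all have Aronszajn subtrees. Lamei Ramandi and Todorcevic [6] reduced this to one inaccessible and asked whether any large cardinal is needed. The difficulty is that a tree which is Aronszajn-free in an inner model may have an Aronszajn subtree in $V$.

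The best previous result on their question is in [7]. There is an Aronszajn-free Kurepa tree if $V$ is a *semiproper forcing extension* of $L[X]$, where $X\subseteq\omega_1$, $\omega_2^{L[X]}=\omega_2$, and $\omega_1^{L[X\cap\alpha]}=\omega_1$ for some countable $\alpha$.

### New results

**Theorem A.** *Each of the following implies that there is an Aronszajn-free $\kappa$-Kurepa tree.*

1. *$(\kappa^+)^{L[X]}=\kappa^+$ for some $X\subseteq\kappa$. This holds whenever $\kappa^+$ is not inaccessible in $L$.*
2. *There is a $(\kappa,1)$-morass.*

No cardinal arithmetic or guessing principle is assumed, and nothing is assumed about how $V$ arises from $L[X]$.

**Corollary B.** *The following are equiconsistent over ZFC.*

1. *There is an inaccessible cardinal.*
2. *Every Kurepa tree has an Aronszajn subtree.*
3. *There is a Kurepa tree, and every Kurepa tree has an Aronszajn subtree.*
4. *Every Lindelöf $\omega_1$-metrizable space has size at most $\aleph_1$.*
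5. *Every ordered field with the Bolzano–Weierstrass property for $\omega_1$-sequences has size at most $\aleph_1$.*

Section 4 gives the corresponding exact result for larger $\kappa$. The next theorem shows that Theorem A cannot be proved, as Solovay's theorem is, by building a tree in $L[X]$ that works in every extension with the same cardinals.

**Theorem C.** *Assume CH. There is a forcing that adds no reals, preserves cardinals and stationary subsets of $\omega_1$, and adds an Aronszajn subtree to every Kurepa tree of the ground model.*

The argument of [7] uses *$\lambda$-maximal* subsets of $\omega_1$, defined in Section 6 below. That paper closes with two questions on whether such sets must exist when $L$ has no inaccessibles. Both have negative answers.

**Theorem D.** *There is a forcing extension of $L$, preserving cardinals and stationary subsets of $\omega_1$, in which no subset of $\omega_1$ is $\lambda$-maximal for any regular $\lambda\ge\omega_2$. In this extension any $\aleph_2$ functions from $\omega_1$ to $\omega_1$ are eventually dominated by a single function.*

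The new idea in Theorem A is a descent argument. From an Aronszajn subtree of one Kurepa tree we build another Kurepa tree. If this could be repeated $\omega$ times, one level of the resulting trees would yield an infinite decreasing sequence of ordinals.

## 2. The descent argument

**Definition.** A *condensing system* on $\kappa$ consists of an unbounded set $I\subseteq\kappa^+$, clubs $C_\nu\subseteq\kappa$ for $\nu\in I$, and sets $N^\nu_\alpha$ for $\alpha\in C_\nu$, subject to the following conditions. Write $r_\nu(\alpha)=\operatorname{otp}(N^\nu_\alpha)$.

- **(S1)** $\nu\in N^\nu_\alpha$ and $|N^\nu_\alpha|<\kappa$. The sequence $\langle N^\nu_\alpha:\alpha\in C_\nu\rangle$ is $\subseteq$-increasing and continuous, with union $I\cap(\nu+1)$.
- **(S2)** If $\xi\in N^\nu_\alpha$, then $\alpha\in C_\xi$ and $N^\xi_\alpha=N^\nu_\alpha\cap(\xi+1)$.
- **(S3)** If $\alpha\in C_\nu\cap C_\mu$ and $r_\nu(\alpha)=r_\mu(\alpha)$, then $C_\nu\cap\alpha=C_\mu\cap\alpha$, and the order isomorphism $N^\nu_\alpha\to N^\mu_\alpha$ maps $N^\nu_\beta$ onto $N^\mu_\beta$ for every $\beta\in C_\nu\cap\alpha$.
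- **(S4)** For each $\alpha<\kappa$, the set $\{r_\nu(\alpha):\nu\in I,\ \alpha\in C_\nu\}$ has size less than $\kappa$.

Given such a system $\mathcal S$, define $x_\nu:\kappa\to\kappa$ by
$$x_\nu(\alpha)=\begin{cases}r_\nu(\alpha)&\text{if }\alpha\in C_\nu,\\ 0&\text{otherwise.}\end{cases}$$
Each $r_\nu(\alpha)$ is a successor ordinal, so $C_\nu$ is exactly the support of $x_\nu$. By (S3),
$$x_\nu(\alpha)=x_\mu(\alpha)\neq0\quad\Longrightarrow\quad x_\nu{\restriction}\alpha=x_\mu{\restriction}\alpha. \tag{$*$}$$
Let $T(\mathcal S)=\{x_\nu{\restriction}\alpha:\nu\in I,\ \alpha<\kappa\}$, ordered by extension.

**Lemma 1.** *$T(\mathcal S)$ is a $\kappa$-Kurepa tree.*

*Proof.* Fix $\alpha$. Unless $x_\nu{\restriction}\alpha$ is identically zero, $\beta=\max(C_\nu\cap(\alpha+1))$ exists. By $(*)$, the pair $(\beta,r_\nu(\beta))$ determines $x_\nu{\restriction}\alpha$. So level $\alpha$ has size less than $\kappa$, by (S4) and regularity.

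If $\xi<\nu$ are in $I$, choose $\alpha$ with $\xi\in N^\nu_\alpha$. Then $x_\xi(\alpha)<x_\nu(\alpha)$ by (S2). Thus there are at least $\kappa^+$ branches. ∎

Suppose that $A$ is a $\kappa$-Aronszajn subtree of $T(\mathcal S)$. For $\xi\in I$, let $e(\xi)$ be the least $\beta<\kappa$ with $x_\xi{\restriction}\beta\notin A$. Put
$$C'_\nu=\{\alpha\in C_\nu: e(\xi)<\alpha\text{ for all }\xi\in N^\nu_\alpha\}.$$
Let $\mathcal S^A$ be obtained from $\mathcal S$ by replacing each $C_\nu$ with $C'_\nu$, and keeping $N^\nu_\alpha$ unchanged for $\alpha\in C'_\nu$.

**Lemma 2.** *$\mathcal S^A$ is a condensing system.*

*Proof.* By continuity in (S1), $C'_\nu$ is closed. Above any ordinal less than $\kappa$ we can choose $\alpha_0<\alpha_1<\cdots$ in $C_\nu$ with $e[N^\nu_{\alpha_k}]\subseteq\alpha_{k+1}$. Their supremum lies in $C'_\nu$, so $C'_\nu$ is a club.

Conditions (S1) and (S4) are inherited. For (S2), if $\alpha\in C'_\nu$ and $\xi\in N^\nu_\alpha$, then $N^\xi_\alpha\subseteq N^\nu_\alpha$, so $\alpha\in C'_\xi$.

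For (S3), let $\alpha\in C'_\nu\cap C'_\mu$ with $r_\nu(\alpha)=r_\mu(\alpha)$, and let $\pi:N^\nu_\alpha\to N^\mu_\alpha$ be the order isomorphism. Take $\xi\in N^\nu_\alpha$. In the original system, (S2) gives $x_\xi(\alpha)=x_{\pi(\xi)}(\alpha)\ne0$. By $(*)$, $x_\xi{\restriction}\alpha=x_{\pi(\xi)}{\restriction}\alpha$. Since $e(\xi)<\alpha$, it follows that
$$e(\pi(\xi))=e(\xi).$$
For $\beta\in C_\nu\cap\alpha=C_\mu\cap\alpha$ we have $\pi[N^\nu_\beta]=N^\mu_\beta$, and hence $e[N^\nu_\beta]=e[N^\mu_\beta]$. So $\beta\in C'_\nu$ if and only if $\beta\in C'_\mu$. The rest of (S3) is inherited. ∎

**Theorem 3.** *If there is a condensing system on $\kappa$, then there is an Aronszajn-free $\kappa$-Kurepa tree.*

*Proof.* Suppose not, and let $\mathcal S_0$ be a condensing system. By Lemmas 1 and 2, we can recursively choose a $\kappa$-Aronszajn subtree $A_n\subseteq T(\mathcal S_n)$ and put $\mathcal S_{n+1}=\mathcal S_n^{A_n}$. Write $C^n_\nu$, $x^n_\nu$ and $e_n$ for the objects at stage $n$. The sets $N^\nu_\alpha$ and ordinals $r_\nu(\alpha)$, where defined, do not depend on $n$.

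Since $A_n$ has no branch, for each $s\in A_n$ there is $z_n(s)<\kappa$ such that the extension of $s$ by zeros to length $z_n(s)$ is not in $A_n$. Choose a nonzero limit $\delta<\kappa$ such that $z_n(s)<\delta$ for all $n$ and all $s\in A_n$ of length less than $\delta$.

For each $n$, choose $\nu_n\in I$ with
$$x^n_{\nu_n}{\restriction}\delta\in A_n.$$
By the choice of $\delta$, this sequence is not eventually zero. So $C^n_{\nu_n}$ is unbounded in $\delta$, and $\delta\in C^n_{\nu_n}$. Put $\rho_n=r_{\nu_n}(\delta)$.

We claim that $\rho_{n+1}<\rho_n$. Otherwise, since $\rho_n$ is a successor ordinal, there is $\xi\in N^{\nu_{n+1}}_\delta$ such that $N^{\nu_{n+1}}_\delta\cap(\xi+1)$ has order type $\rho_n$. As $\delta\in C^{n+1}_{\nu_{n+1}}\subseteq C^n_{\nu_{n+1}}$, condition (S2) for $\mathcal S_n$ gives
$$x^n_\xi(\delta)=\rho_n=x^n_{\nu_n}(\delta).$$
By $(*)$, $x^n_\xi{\restriction}\delta=x^n_{\nu_n}{\restriction}\delta\in A_n$. But $\delta\in C^{n+1}_{\nu_{n+1}}$ implies $e_n(\xi)<\delta$, so $x^n_\xi{\restriction}\delta\notin A_n$. This proves the claim.

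Thus $\rho_0>\rho_1>\cdots$, which is impossible. ∎

## 3. Existence of condensing systems

### 3.1. From L[X]

We use Skolem hulls, as in the constructions of Solovay and Jensen. Only the condensation lemma for $L[X]$ is needed (see [3]).

**Proposition 4.** *If $X\subseteq\kappa$ and $(\kappa^+)^{L[X]}=\kappa^+$, then there is a condensing system on $\kappa$.*

*Proof.* For infinite $\alpha\le\kappa$ and $\gamma>\alpha$, put
$$\mathfrak A^\alpha_\gamma=(L_\gamma[X\cap\alpha],\in,X\cap\alpha).$$
Let $I_\alpha$ be the set of $\gamma>\alpha$ such that

- (a) $\mathfrak A^\alpha_\gamma$ satisfies $\mathrm{ZF}^-$ and "$\alpha$ is the largest cardinal", and
- (b) every element of $\mathfrak A^\alpha_\gamma$ is definable in it from ordinals less than $\alpha$.

A structure satisfying (a) has definable Skolem functions. It correctly computes its earlier levels and their satisfaction relations. So it defines $I_\alpha\cap\gamma$ without parameters, by a formula independent of $\alpha$ and $\gamma$.

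*The set $I=I_\kappa$ is an unbounded subset of $\kappa^+$.* By (b), $I\subseteq\kappa^+$. By hypothesis, $\mathfrak A^\kappa_{\kappa^+}$ satisfies (a). The Skolem hull of $\kappa$ in it is therefore transitive, and so equals $L_\nu[X]$ for some $\nu\in I$. If $I$ were bounded, $\sup I$ would be definable and would belong to this hull. Then $\sup I<\nu$, which is absurd.

*There is an infinite $\alpha_0<\kappa$ such that $|I_\alpha|<\kappa$ whenever $\alpha_0<\alpha<\kappa$.* By (b), $I_\alpha\subseteq(\alpha^+)^{L[X\cap\alpha]}$. If this bound is less than $\kappa$ for all infinite $\alpha<\kappa$, take $\alpha_0=\omega$. Otherwise choose $\alpha_0$ with $(\alpha_0^+)^{L[X\cap\alpha_0]}=\kappa$. For $\alpha_0<\alpha<\kappa$, the model $L[X\cap\alpha]$ contains a surjection from $\alpha_0$ onto $\alpha$. By condensation, one lies in $L_\eta[X\cap\alpha]$ for some $\eta<\kappa$. Then $I_\alpha\subseteq\eta$ by (a).

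For $\nu\in I$ and $\alpha<\kappa$, let $H^\nu_\alpha$ be the Skolem hull of the set $\alpha$ in $\mathfrak A^\kappa_\nu$. Define
$$C_\nu=\{\alpha\in(\alpha_0,\kappa):H^\nu_\alpha\cap\kappa=\alpha\},\qquad N^\nu_\alpha=(H^\nu_\alpha\cap I)\cup\{\nu\}.$$
The hulls form a continuous chain of sets of size less than $\kappa$, with union $L_\nu[X]$. So $C_\nu$ is a club and (S1) holds.

For (S2), let $\alpha\in C_\nu$ and $\xi\in H^\nu_\alpha\cap I$. The map $F:\omega\times\kappa^{<\omega}\to L_\xi[X]$ evaluating the Skolem terms of $\mathfrak A^\kappa_\xi$ is onto and belongs to $H^\nu_\alpha$. Hence
$$H^\nu_\alpha\cap L_\xi[X]=F[\omega\times\alpha^{<\omega}]=H^\xi_\alpha,$$
which gives (S2).

For $\alpha\in C_\nu$, the transitive collapse of $H^\nu_\alpha$ is $\mathfrak A^\alpha_\gamma$ for some $\gamma\in I_\alpha$. By uniform definability, the collapse maps $H^\nu_\alpha\cap I$ onto $I_\alpha\cap\gamma$. Therefore
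$$r_\nu(\alpha)=\operatorname{otp}(I_\alpha\cap(\gamma+1)).$$
This proves (S4), and shows that $\alpha$ and $r_\nu(\alpha)$ determine $\gamma$.

Consequently, if $r_\nu(\alpha)=r_\mu(\alpha)$, there is an isomorphism $H^\nu_\alpha\to H^\mu_\alpha$. It fixes all ordinals below $\alpha$ and preserves membership in $I$. For $\beta<\alpha$ it maps $H^\nu_\beta$ onto $H^\mu_\beta$, and in particular $H^\nu_\beta\cap\kappa=H^\mu_\beta\cap\kappa$. This gives (S3). ∎

### 3.2. From a morass

Velleman [12] showed that a $(\kappa,1)$-morass exists if and only if a neat simplified one does. The latter consists of ordinals $\theta_\alpha$ for $\alpha\le\kappa$, and sets $\mathcal F_{\alpha\beta}$ of increasing maps $\theta_\alpha\to\theta_\beta$ for $\alpha<\beta\le\kappa$. We need only these standard properties from [12].

- **(M1)** $\theta_\alpha<\kappa$ for $\alpha<\kappa$, and $\theta_\kappa=\kappa^+$.
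- **(M2)** $\mathcal F_{\alpha\gamma}=\{f\circ g:f\in\mathcal F_{\beta\gamma},\ g\in\mathcal F_{\alpha\beta}\}$ for $\alpha<\beta<\gamma$.
- **(M3)** For limit $\alpha\le\kappa$, any two elements of $\theta_\alpha$ lie in the range of a single $g\in\mathcal F_{\beta\alpha}$, for some $\beta<\alpha$.
- **(M4)** If $f,f'\in\mathcal F_{\alpha\beta}$ and $f(\tau)=f'(\tau')$, then $\tau=\tau'$ and $f{\restriction}\tau=f'{\restriction}\tau$.

**Proposition 5.** *If there is a $(\kappa,1)$-morass, then there is a condensing system on $\kappa$.*

*Proof.* Let $I=\kappa^+$. Let $C_\nu$ be the set of $\alpha<\kappa$ such that $\nu=f(\tau)$ for some $f\in\mathcal F_{\alpha\kappa}$ and $\tau<\theta_\alpha$. In that case put $N^\nu_\alpha=f[\tau+1]$. By (M4) this is well defined, and $r_\nu(\alpha)=\tau+1$. Conditions (S2) and (S4) are immediate. By (M2) and (M3), $C_\nu$ is a nonempty final segment of $\kappa$.

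Fix such $\alpha,f,\tau$, and let $\beta<\alpha$. By (M2) and (M4), $\beta\in C_\nu$ if and only if $\tau\in\operatorname{ran}g$ for some $g\in\mathcal F_{\beta\alpha}$. In that case
$$N^\nu_\beta=f[\operatorname{ran}g\cap(\tau+1)].$$
This gives (S3) and the monotonicity in (S1). Continuity follows from (M3) at limits below $\kappa$. Finally, (M3) at $\kappa$ shows that the union of the $N^\nu_\alpha$ is $\nu+1$. ∎

**Proof of Theorem A.** Combine Theorem 3 with Propositions 4 and 5. For the last sentence of (1), suppose $\kappa^+$ is not inaccessible in $L$. Then $\kappa^+=(\mu^+)^L$ for some $\mu$ with $\kappa\le\mu<\kappa^+$. Any $X\subseteq\kappa$ coding a well-ordering of type $\mu$ satisfies $(\kappa^+)^{L[X]}=\kappa^+$. ∎

## 4. Exact consistency strength

**Proof of Corollary B.** Statements (2), (4) and (5) are equivalent by [4] and [8]. By [6], the consistency of (1) gives that of (3), and (3) implies (2). By Theorem A, (2) implies that $\omega_2$ is inaccessible in $L$. ∎

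Theorem A(2) also shows that the models of [5] and [6] in which statement (3) holds contain no $(\omega_1,1)$-morass, although they contain Kurepa trees.

If $\kappa$ is weakly compact, then $2^{<\kappa}$ is an Aronszajn-free $\kappa$-Kurepa tree. At all other regular cardinals our bound is sharp, in the following sense.

**Corollary 6.** *Assume $V=L$, and let $\kappa$ be regular, uncountable and not weakly compact. The following are equivalent.*

1. *There is an inaccessible cardinal above $\kappa$.*
2. *In some forcing extension, $\kappa$ is regular and every $\kappa$-Kurepa tree has a $\kappa$-Aronszajn subtree.*

*Proof.* Theorem A gives (2)⇒(1). The converse is Silver's argument [10]. Let $\lambda>\kappa$ be inaccessible and force with $\operatorname{Col}(\kappa,{<}\lambda)$. If $\kappa$ is a successor cardinal, the extension has no $\kappa$-Kurepa trees by Silver's theorem.

Otherwise $\kappa$ is inaccessible. Fix a $\kappa$-Aronszajn tree $A\subseteq2^{<\kappa}$ in $L$. It remains Aronszajn because the forcing is ${<}\kappa$-closed. A $\kappa$-Kurepa tree $T$ of the extension, with underlying set $\kappa$, lies in an intermediate extension where it has fewer than $\lambda$ branches. So the ${<}\kappa$-closed tail forcing adds a new branch $\dot b$.

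In that intermediate model, recursively choose increasing ordinals $\gamma_i<\kappa$, and conditions $p_s$ and nodes $t_s\in T_{\gamma_i}$ for $s\in2^i$ and $i<\kappa$. Require that $p_s\Vdash t_s\in\dot b$, that $p_{s'}\le p_s$ when $s\subseteq s'$, and that $t_{s^\frown0}\ne t_{s^\frown1}$. This is possible because $\dot b$ is new, the forcing is closed, and $2^{|i|}<\kappa$. The downward closure of $\{t_s:s\in A\}$ has height $\kappa$, and a branch through it would give a branch through $A$. ∎

In particular, "for some inaccessible $\kappa$, every $\kappa$-Kurepa tree has a $\kappa$-Aronszajn subtree" is equiconsistent with two inaccessibles.

## 5. Adding Aronszajn subtrees: proof of Theorem C

We force with promises, a device from Shelah [9, Chapter V]; compare also the poset $Q_S$ in [6, §2]. Our promises are large sets of tuples of branches.

Assume CH. We may assume that Kurepa trees exist. Let $T^j$, for $j\in J$, be pairwise disjoint representatives of their isomorphism types. Fix a set $B_j$ of $\aleph_2$ branches of $T^j$, and let $B=\bigcup_jB_j$. Write $b(\alpha)$ for the node of $b$ on level $\alpha$, and similarly $\bar b(\alpha)$ for tuples.

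A *box* is a finite product $R=B_{j_0}\times\dots\times B_{j_{n-1}}$. A set $Y\subseteq R$ is *null* if
$$(\forall^*b_0\in B_{j_0})\cdots(\forall^*b_{n-1}\in B_{j_{n-1}})\ \ \bar b\notin Y,$$
where $\forall^*$ means "for all but at most $\aleph_1$ many". Otherwise $Y$ is *positive*. The following facts are immediate.

- The null subsets of a box form a proper ideal closed under unions of size $\aleph_1$.
- A set on which one coordinate is constant is null.
- If $Z\subseteq R\times R'$ is null, then the set of $\bar b\in R$ whose section $Z_{\bar b}$ is positive is null.

### The forcing

A condition of $\mathbb P$ is a pair $p=(E_p,\Gamma_p)$ such that:

1. $E_p\subseteq B$, each $E_p\cap B_j$ has size $\aleph_2$, and $B_j\subseteq E_p$ for all but countably many $j$;
2. for some $\alpha<\omega_1$, membership of $b\in B$ in $E_p$ depends only on $b(\alpha)$;
3. $\Gamma_p$ is a countable family of subsets of boxes, and $Y\cap E_p^{<\omega}$ is positive for each $Y\in\Gamma_p$.

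Put $q\le p$ if $E_q\subseteq E_p$ and $\Gamma_q\supseteq\Gamma_p$.

The *support* of $p$ is the countable set of $j$ such that $B_j\not\subseteq E_p$ or $B_j$ is a factor of the box of some $Y\in\Gamma_p$. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, with $E_p\cap B_j=E_q\cap B_j$ for all $j$ in both supports. Then $(E_p\cap E_q,\Gamma_p\cup\Gamma_q)$ extends both. So $\mathbb P$ is $\aleph_2$-c.c.

For a generic filter $G$, define the subtree
$$A^j=\{t\in T^j:(\forall p\in G)(\exists b\in E_p)\ t\in b\}.$$
Given $p$ and $\gamma<\omega_1$, some $t\in T^j_\gamma$ lies on $\aleph_2$ members of $E_p$. Adding $\{b\in B_j:t\in b\}$ to $\Gamma_p$ forces $t\in A^j$. Thus $A^j$ meets every level.

**Lemma 7.** *Let $p\in\mathbb P$ and let $R$ be a box.*

(a) *Let $D$ be dense. For all but a null set of $\bar b\in R\cap E_p^{<\omega}$, there is $q\le p$ in $D$ with $\bar b\in E_q^{<\omega}$.*

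(b) *Suppose that the $i$-th factor of $R$ is $B_j$, and that $p$ forces $\dot c$ to be a branch of $T^j$. For all but a null set of $\bar b\in R\cap E_p^{<\omega}$, there are $q\le p$ and $\gamma<\omega_1$ with $\bar b\in E_q^{<\omega}$ and $q\Vdash b_i(\gamma)\notin\dot c$.*

*Proof.* In each case suppose that the set $Y$ of exceptions is positive.

(a) Extend $(E_p,\Gamma_p\cup\{Y\})$ to some $q\in D$. Then $Y\cap E_q^{<\omega}\neq\emptyset$, contrary to the definition of $Y$.

(b) For $t\in T^j$, let $Y_t=\{\bar b\in Y:t\in b_i\}$. Some level $\gamma$ contains distinct $t,t'$ with both $Y_t$ and $Y_{t'}$ positive. Otherwise, removing all the null sets $Y_t$ from $Y$ would leave a set on which $b_i$ is constant, so $Y$ would be null.

Add $Y_t$ and $Y_{t'}$ to $\Gamma_p$, and extend to a condition $q$ deciding $\dot c(\gamma)$. By symmetry assume $q\Vdash t\notin\dot c$. Any member of $Y_t\cap E_q^{<\omega}$ contradicts the definition of $Y$. ∎

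**Lemma 8.** *Let $S\subseteq\omega_1$ be stationary, and let $p$ force that $\dot c$ is a branch of $T^j$. Let $\chi$ be a large regular cardinal and $z\in H_\chi$. There are a countable $M\prec H_\chi$ containing $\mathbb P,p,z$, with $M\cap\omega_1\in S$, and a condition $q\le p$ such that:*

- *$q$ extends a member of $D\cap M$ for every dense $D\in M$;*
- *$q\Vdash\dot c\not\subseteq\dot A^j$.*

*Proof.* Take $H\prec H_\chi$ of size $\aleph_1$, with $\omega_1\subseteq H$, containing all the data. Take a countable $N\prec H_\chi$ containing $H$ and the data, with $\delta=N\cap\omega_1\in S$. Put $M=N\cap H$. Then $M\prec H_\chi$ and $M\cap\omega_1=\delta$.

Call a tuple *generic* if its box belongs to $M$ and it lies in no null set belonging to $H$. We build decreasing conditions $p_k\in M$ and generic tuples $\bar b_k\in N\cap E_{p_k}^{<\omega}$, each an initial segment of the next. Start with $p$ and the empty tuple. By bookkeeping, we carry out all tasks of the following three kinds.

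*(i) Meet a dense set $D\in M$.* The exceptional set of Lemma 7(a) belongs to $H$. So some $r\le p_k$ in $D$ has $\bar b_k\in E_r^{<\omega}$. For some $\alpha<\omega_1$, the set $E_r$ contains every member of $B$ passing through one of the nodes $\bar b_k(\alpha)$. These nodes belong to $H$, so by elementarity such an $r$ exists in $H$. Since $H,\bar b_k\in N$, there is then an $r\in N\cap H\cap D$ below $p_k$ with $\bar b_k\in E_r^{<\omega}$. Let it be $p_{k+1}$, and keep the tuple unchanged.

*(ii) For an entry $b\in B_j$ of the current tuple, force $b(\gamma)\notin\dot c$ for some $\gamma<\delta$.* Apply Lemma 7(b) and reflect as in (i), first into $H$ and then into $N$. The second reflection also puts $\gamma$ in $N$.

*(iii) For $Y\in\Gamma_{p_k}$, append a generic tuple from $Y$.* Note that $Y\in M$. Let $R$ and $R'$ be the boxes of $\bar b_k$ and $Y$. For each null $Z\subseteq R\times R'$ in $H$, the section $Z_{\bar b_k}$ is null, because $\bar b_k$ is generic. These sections and the null subsets of $R'$ in $H$ have null union. So some $\bar d\in Y\cap E_{p_k}^{<\omega}$ makes both $\bar d$ and $\bar b_k{}^\frown\bar d$ generic. Choose such a $\bar d$ in $N$ and append it, keeping the condition unchanged.

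Let $F$ be the set of all entries of the tuples. Put $\Gamma=\bigcup_k\Gamma_{p_k}$ and
$$E=\{b\in B:(\exists d\in F)\ b(\delta)=d(\delta)\}\ \cup\bigcup_{l\in J\setminus M}B_l.$$
We have $E\subseteq E_{p_k}$ for every $k$. Indeed, $F\subseteq E_{p_k}$, the support of $p_k$ is contained in $M$, and membership in $E_{p_k}$ is decided below level $\delta$.

Let $Y\in\Gamma$, and let $\bar d\in Y$ be the generic tuple supplied by (iii). The set $\{\bar b\in Y:\bar b(\delta)=\bar d(\delta)\}$ belongs to $H$ and contains $\bar d$, so it is positive. It is contained in $E^{<\omega}$. For each $l\in J\cap M$, the conditions having $B_l$ as a promise are dense. So $B_l\in\Gamma$, and hence $|E\cap B_l|=\aleph_2$.

Thus $q=(E,\Gamma)$ is a condition below every $p_k$. It forces each node of $A^j$ on level $\delta$ to be $d(\delta)$ for some $d\in F\cap B_j$. By (ii), it forces that none of these nodes is in $\dot c$. ∎

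Apply Lemma 8 with $z$ a countable sequence of dense open sets, and then with $z$ a name for a club. This shows that $\mathbb P$ adds no $\omega$-sequences of ordinals and preserves stationary subsets of $\omega_1$. By the chain condition it preserves all cardinals. The last clause of the lemma shows that each $A^j$ is Aronszajn. This proves Theorem C. ∎

Forcing over $L$, we obtain a model that has Aronszajn-free Kurepa trees by Theorem A, none of which is constructible.

## 6. Maximal sets need not exist: proof of Theorem D

For $X\subseteq\omega_1$, regular $\lambda\ge\omega_2$ and $\beta<\lambda$, let $h_\lambda(X,\beta)$ be the intersection with $\omega_1$ of the Skolem hull of $\{X,\beta\}$ in $L_\lambda[X]$. Following [7], $X$ is *$\lambda$-maximal* if no $Y\subseteq\omega_1$ satisfies $h_\lambda(X,\beta)<h_\lambda(Y,\beta)$ for all $\beta<\lambda$. All models in this section have $\omega_1=\omega_1^L$.

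For $Z\subseteq\omega_1$, let $W(Z)$ be the set of limit $\delta<\omega_1$ for which there is $\gamma>\delta$ such that

- $L_\gamma[Z\cap\delta]$ satisfies $\mathrm{ZF}^-$ and contains no cofinal $\omega$-sequence in $\delta$, and
- $L_{\gamma+\omega}[Z\cap\delta]$ contains such a sequence.

Every $\delta=h_\lambda(Z,\beta)$ belongs to $W(Z)$. Indeed, the hull collapses to a model $L_\gamma[Z\cap\delta]$ of $\mathrm{ZF}^-$ in which $\delta$ is $\omega_1$. This model is the Skolem hull of a finite set, so it is countable in $L_{\gamma+\omega}[Z\cap\delta]$.

Write $X\oplus Y=\{2\alpha:\alpha\in X\}\cup\{2\alpha+1:\alpha\in Y\}$. By definability, $h_\lambda(X,\beta)\le h_\lambda(X\oplus Y,\beta)$. If $Z=X\oplus Y$ and $K$ is a club disjoint from $W(Z)$, then for all $\lambda$ and $\beta$,
$$h_\lambda(X,\beta)\le h_\lambda(Z,\beta)<h_\lambda(Z\oplus K,\beta).$$
The second inequality is strict because its right side belongs to $K$ and its left side does not. So it suffices to arrange that for every $X$, some $W(X\oplus Y)$ is nonstationary.

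Over $L$, take a countable support iteration $\langle P_i,\dot Q_i:i<\omega_3\rangle$ with limit $P_{\omega_3}$. The first step is $\omega_1^{<\omega_1}$. It adds $g:\omega_1\to\omega_1$, which we code as a subset of $\omega_1$ by Gödel pairing. Later steps are of two kinds.

- **Club shooting.** For a set $X\subseteq\omega_1$ supplied by bookkeeping, force with the closed bounded subsets of $\omega_1\setminus W(X\oplus g)$, ordered by end extension.
- **Domination,** used cofinally often. Conditions are pairs $(s,f)\in\omega_1^{<\omega_1}\times\omega_1^{\omega_1}$. An extension lengthens $s$ using values above those of $f$, and may increase $f$ pointwise.

Call the closed set, or the stem $s$, the *working part* of a coordinate. A condition is *flat* if all its working parts are check names. We choose names so that the iteration belongs to $L_{\aleph_\omega}$. The following argument is in the style of Shelah's $\mathcal E$-completeness [9, Chapter V].

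**Lemma 9.** *For $1\le i\le\omega_3$, the forcing $P_i$ adds no $\omega$-sequences of ordinals, preserves stationary subsets of $\omega_1$, and has a dense set of flat conditions.*

*Proof.* We use induction on $i$. Fix $p\in P_i$, a stationary $S\subseteq\omega_1$, and $z\in L_{\aleph_\omega}$. Let $M_\alpha$ be the Skolem hull in $L_{\aleph_\omega}$ of the ordinals below $\alpha$, the iteration, and $i,p,z$. Let $C$ be the club of $\alpha$ with $M_\alpha\cap\omega_1=\alpha$. Choose a limit point $\delta$ of $C$ in $S$. Put $M=M_\delta$, and let $L_\tau$ be its transitive collapse. The hulls for $\alpha<\delta$ can be computed from the satisfaction relation of $L_\tau$, so $C\cap\delta\in L_{\tau+\omega}$.

It suffices to find an $M$-generic decreasing sequence below $p$ with a flat lower bound.

Enumerate the dense open subsets of $P_i$ in $M$ as $D_n$, and fix ordinals $\delta_n$ cofinal in $\delta$. Start with $p_0=p$ and $\alpha_0=\min C$. Given $\alpha_n\in C\cap\delta$ and $p_n\in M_{\alpha_n}$, choose $\beta_n<\delta$ above $\alpha_n$ and $\delta_n$ with $D_n\in M_{\beta_n}$. Put $\alpha_{n+1}=\min(C\setminus(\beta_n+1))$. Since $\operatorname{dom}p_n(0)<\alpha_n$, there is $p_{n+1}\le p_n$ in $D_n\cap M_{\alpha_{n+1}}$ with
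$$p_{n+1}(0)(\alpha_n)=\beta_n.$$
Let $\bar g=\bigcup_np_n(0)$. The sequence $\langle\alpha_n:n<\omega\rangle$ is cofinal in $\delta$, and it is recursively defined from $\bar g$ and $C\cap\delta$.

Consider a club shooting coordinate $j\in M\cap i$, with $\dot Z=\dot X\oplus\dot g$. The conditions $p_n{\restriction}j$ together decide $\dot Z\cap\delta$ to be some set $\bar Z$. This set belongs to a generic extension of $L_\tau$ by the collapse of $P_j$. By induction and elementarity, $\delta$ remains $\omega_1$ in that extension. So $L_\tau[\bar Z]$ contains no cofinal $\omega$-sequence in $\delta$. On the other hand, $L_{\tau+\omega}[\bar Z]$ contains $\bar g$ and $C\cap\delta$, and hence contains $\langle\alpha_n:n<\omega\rangle$.

As $\tau$ is a limit of limit ordinals, the only possible witness for $\delta\in W(\bar Z)$ is $\gamma=\tau$. But $L_\tau[\bar Z]$ fails $\mathrm{ZF}^-$, because the map $n\mapsto\omega_n^{L_\tau}$ is definable over it and cofinal in $\tau$. Thus any lower bound of the $p_n{\restriction}j$ forces $\delta\notin W(\dot Z)$.

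Now define $q$ with support $M\cap i$ and $q(0)=\bar g$. By induction and genericity, the working part of each $p_n(j)$ is decided by some $p_m{\restriction}j$. At a club shooting coordinate, the union of these working parts is cofinal in $\delta$; let $q(j)$ be this union together with $\delta$. At a domination coordinate, take the union of the stems and a name for the pointwise supremum of the second components. By induction on $j\le i$, $q{\restriction}j$ is a condition below every $p_n{\restriction}j$. So $q$ is the required flat lower bound. ∎

Two flat conditions with the same first coordinate and the same working parts on their common support are compatible. By CH and the $\Delta$-system lemma, every $P_i$ is $\aleph_2$-c.c. Hence cardinals are preserved, and every family of at most $\aleph_2$ subsets of $\omega_1$ appears at an intermediate stage.

By GCH, the bookkeeping can treat every $X\subseteq\omega_1$ of the final model. There, every $W(X\oplus g)$ is nonstationary, so no set is $\lambda$-maximal for any $\lambda$. Any $\aleph_2$ functions from $\omega_1$ to $\omega_1$ are eventually dominated by the function added at a later domination step. This proves Theorem D. ∎
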